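# A circle of multi-bump solutions and the local classification of singular solutions to a Hardy–Sobolev equation with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cîrstea and Robert showed that, for $1<q<2^\star-1$, positive singular solutions of $-\Delta u=|x|^{-s}u^{2^\star(s)-1}-\mu u^q$ are of three types: (CGS), (MB) and (ND). Cîrstea, Robert and Vétois found radial solutions of each type, including at least one of multi-bump type (MB). We prove that every admissible multi-bump profile is realised by exactly one radial solution, and that these solutions form a circle. We then parametrise all (CGS) and (MB) solutions near the singularity, without any symmetry assumption. Finally, we construct (ND) solutions on every smooth bounded domain with arbitrary smooth nonnegative boundary values.

## 1. Introduction

Let $n\ge3$, $0<s<2$, $\mu>0$, $2^\star=2n/(n-2)$ and $1<q<2^\star-1$. Put
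$$a=\frac{n-2}{2},\qquad p=2^\star(s)-1=1+\frac{2-s}{a},\qquad \lambda=a(2^\star-1-q)>0 .$$
We study
$$-\Delta u=|x|^{-s}u^p-\mu u^q. \tag{1.1}$$
A *solution* is a positive $C^2$ solution in a punctured neighbourhood of $0\in\mathbb R^n$. Solutions that agree near $0$ are identified. A solution is *regular* if it extends continuously to $0$. The bubbles are
$$U_\rho(x)=c_0\rho^a\big(\rho^{2-s}+|x|^{2-s}\big)^{-\frac{2a}{2-s}},\qquad c_0=\big((n-s)(n-2)\big)^{\frac1{p-1}}.$$
When $q>2^\star-2$, which means $\lambda<a$, we set
$$\theta=\frac a{a-\lambda}>1,\quad I=\int_0^\infty U_1^{q+1}r^{n-1}dr,\quad K=\Big(\frac{\lambda\mu I}{2a^2c_0^2(q+1)}\Big)^{\frac1{a-\lambda}},\quad t_*=\frac{\log K}{\theta-1}.$$

### Known results

**Theorem A** (Cîrstea–Robert [3, Theorem 1]). *Every solution is regular or has one of the following behaviours as $x\to0$.*

- **(CGS)** $|x|^au(x)-\varphi(-\log|x|)\to0$ *for a smooth positive periodic function $\varphi$.*
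- **(MB)** $u=(1+o(1))\sum_{k\ge0}U_{r_k}$*, where $r_k\downarrow0$ and $r_{k+1}=o(r_k)$. In this case $q>2^\star-2$ and $r_{k+1}=(K+o(1))r_k^\theta$.*
- **(ND)** $q>p$ *and $u/u_*\to1$, where $u_*(x)=(\mu|x|^s)^{-1/(q-p)}$.*

**Theorem B** (Cîrstea–Robert–Vétois [4, Theorems 1.3 and 1.5]).

1. *For each $\gamma>0$ there is a unique regular radial solution $u^\gamma$ with $u^\gamma(0)=\gamma$.*
2. *If $q>2^\star-2$, there is at least one radial (MB) solution.*
3. *For each positive periodic solution $\varphi$ of $\varphi''=a^2\varphi-\varphi^p$, exactly one radial solution satisfies (CGS) with this $\varphi$.*
4. *If $q>p$, there are infinitely many radial (ND) solutions in small balls.*
5. *On a smooth bounded domain star-shaped about $0$, a solution vanishing on the boundary must be of type (ND).*

To my knowledge, Theorem B is the best existence result for (1.1). It does not say which multi-bump profiles occur, or how many solutions realise a given one. It provides no non-radial solutions, and it does not decide whether the exception in item 5 occurs.

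For the Yamabe equation, refined asymptotics and parametrisations of non-radial singular solutions are known [1, 9, 8, 7]; see [6] for variable curvature. Those results concern periodic profiles, for which $|x|^au$ stays away from zero.

### New results

For $A>0$ define
$$\tau_k(A)=t_*+A\theta^k,\qquad \mathcal U_A=\sum_{k\ge0}U_{\exp(-\tau_k(A))}.$$

**Theorem 1.** *Let $q>2^\star-2$. There is $R_0>0$ with the following properties.*

**(a)** *Every (MB) solution satisfies $u/\mathcal U_A\to1$ as $x\to0$ for some $A>0$. Conversely, for every $A>0$ there is exactly one radial solution $u_A$ with $u_A/\mathcal U_A\to1$. It is defined for $0<r\le R_0$. The map $A\mapsto u_A$ induces a homeomorphism from the circle $(0,\infty)/\theta^{\mathbb Z}$ onto the set of radial (MB) solutions, with the topology of $C^2_{\rm loc}(0,R_0]$.*

**(b)** *Let $A(\gamma)=a^{-1}\log(\gamma/c_0)-t_*$. Then $u^\gamma-u_{A(\gamma)}\to0$ in $C^2_{\rm loc}(0,R_0]$ as $\gamma\to\infty$. Thus the limit set of the regular solutions is the whole circle.*

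**(c)** *For $0<R\le R_0$, the data $(u_A(R),u_A'(R))$ form a Jordan curve. Its inside is exactly the set of data of the radial (CGS) solutions.*

Let $S=\mathbb S^{n-1}$. A bar denotes the mean over $S$, and $\xi^\perp=\xi-\bar\xi$. Fix $\alpha\in(0,1)$.

**Theorem 2.**

**(a)** *For every solution $u$ of type (CGS) or (MB) there is a unique radial solution $u_0$ with $u/u_0\to1$. Moreover,*
$$u(x)=u_0(x)\big(1+O(|x|)\big),\qquad \bar u(r)=u_0(r)\big(1+O(r^2)\big).$$

**(b)** *Let $u_0$ be a radial solution of type (CGS) or (MB). There are $R_1,\varepsilon_1,C>0$ such that, for every $R\le R_1$ and every mean-zero $\psi$ with $\|\psi\|_{C^{2,\alpha}(S)}\le\varepsilon_1$, there is a solution $u_{R,\psi}$ in $\overline{B_R}\setminus\{0\}$ with*
$$\big(\log u_{R,\psi}(R\,\cdot)\big)^\perp=\psi,\qquad \big|\log(u_{R,\psi}/u_0)\big|\le C\|\psi\|_{C^{2,\alpha}}\,|x|/R .$$

**(c)** *Every solution $u$ with $u/u_0\to1$ equals $u_{R,\psi}$ for all small $R$, where $\psi=(\log u(R\,\cdot))^\perp$.*

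Solutions are real analytic, so for $\psi\ne0$ the solution $u_{R,\psi}$ is non-radial in every neighbourhood of $0$. Hence each admissible (CGS) or (MB) profile is realised by an infinite-dimensional family of non-radial solutions.

**Theorem 3.** *Let $q>p$, and put $\vartheta=\frac s{q-p}$, $\beta=\frac{(q-1)\vartheta}2-1$ and $\kappa_0=\mu^{-(p-1)/(q-p)}$. Then $\beta>0$, and the following hold.*

**(a)** *Let $\Omega\ni0$ be a smooth bounded domain and $0\le\psi\in C^{2,\alpha}(\partial\Omega)$. There is an (ND) solution in $\Omega\setminus\{0\}$ with $u=\psi$ on $\partial\Omega$.*

**(b)** *Any two (ND) solutions satisfy $u_1/u_2=1+O(e^{-c|x|^{-\beta}})$ for every $0<c<\sqrt{\kappa_0(q-p)}/\beta$.*

Together with Theorem B(5), this shows that on a star-shaped domain a solution with zero boundary values exists if and only if $q>p$.

Obtaining multi-bump solutions as limits of regular ones is an idea of Chen–Lin [2], also used in [4]. Our uniqueness proof adapts the method of normalised differences and Pohozaev identities (see, for example, [5]) to infinitely many scales. The barriers in Section 4 are modifications of the translation Jacobi fields used in [9].

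## 2. Preliminaries

Put $v(t,y)=e^{-at}u(e^{-t}y)$ for $y\in S$, $w=\log v$ and $\hat\mu=\mu e^{-\lambda t}$. Define
$$f(t,w)=e^{(p-1)w}-\hat\mu e^{(q-1)w},\qquad G(t,w)=\frac{2e^{(p-1)w}}{p+1}-\frac{2\hat\mu e^{(q-1)w}}{q+1},\qquad g=f-G .$$
Equation (1.1) becomes $v_{tt}+\Delta_Sv=(a^2-f)v$, that is,
$$\mathcal F[w]:=w_{tt}+\Delta_Sw+w_t^2+|\nabla_Sw|^2-a^2+f(t,w)=0. \tag{2.1}$$
The Pohozaev integral is
$$E[w](t)=\overline{e^{2w}\big(a^2-w_t^2+|\nabla_Sw|^2-G(t,w)\big)} .$$
Let $c_1=2\lambda/(q+1)$. For every $C^2$ function $w$, differentiation and integration by parts on $S$ give
$$E[w]'=-c_1\hat\mu\,\overline{v^{q+1}}-2\,\overline{v^2w_t\mathcal F[w]}. \tag{2.2}$$

Call a solution *tame* if $v$ is bounded as $t\to\infty$. Since $a(q-p)=s-\lambda$, we have $\vartheta>a$ when $q>p$. So by Theorem A the tame solutions are exactly the regular, (CGS) and (MB) ones.

For a tame solution, Harnack's inequality and interior estimates bound every derivative of $w$ of positive order for large $t$. By (2.2), there is a constant $\sigma$ with
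$$E[w](t)=\sigma+c_1\int_t^\infty\hat\mu\,\overline{v^{q+1}}. \tag{2.3}$$
For regular and (MB) solutions $\sigma=0$, because $|E|\le C\overline{v^2}$ and $\liminf\overline{v^2}=0$. For (CGS) solutions, passing to the limit shows that $\varphi''=a^2\varphi-\varphi^p$ and $\sigma=a^2\varphi^2-\varphi'^2-\frac2{p+1}\varphi^{p+1}$. At a minimum of $\varphi$ we have $\varphi^{p-1}\le a^2$, so $\sigma>0$.

For a tame radial solution put $N=E/v^2>0$. Then
$$w''+w'^2=a^2-f, \tag{2.4}$$
$$w'^2=a^2-N-G, \tag{2.5}$$
$$w''=N-g. \tag{2.6}$$

As in [4, Section 3], these solutions obey uniform bounds. Fix $\Lambda$ with $\frac2{p+1}\Lambda^{p-1}>a^2$, and $T_0\ge0$ with $G(t,\log\Lambda)>a^2$ for $t\ge T_0$. In all three cases $\liminf v<\Lambda$. Since $E$ stays positive as $t$ decreases, (2.5) prevents $v$ from taking the value $\Lambda$ for $t\ge T_0$, and it bounds $w'$. So every tame radial solution extends to $[T_0,\infty)$, where
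$$0<v<\Lambda,\qquad 0<N\le C,\qquad |w'|\le a+C\hat\mu, \tag{2.7}$$
with $C$ independent of the solution. We set $R_0=e^{-T_0}$ and $m=\min(p,q)-1$. In this range $f,G,g$ and their $w$-derivatives are $O(v^m)$.

The bubble $U_1$ corresponds to
$$W(t)=c_0\Big(2\cosh\frac{(2-s)t}2\Big)^{-\frac{2a}{2-s}}=(c_0+o(1))e^{-a|t|}\qquad(|t|\to\infty).$$
Its translates are the only positive zero-energy solutions of $W''=a^2W-W^p$. Since $\lambda+a(q+1)=n$, we have $I=\int_{\mathbb R}e^{-\lambda t}W^{q+1}dt$.

A *peak* of a radial solution is a local maximum point of $v$ in $(T_0,\infty)$.

**Lemma 1.** *With $u^0=0$, the map $\gamma\mapsto u^\gamma$ is continuous from $[0,\infty)$ to $C^2_{\rm loc}(0,R_0]$. As $\gamma\to\infty$, $u^\gamma$ has a peak at $a^{-1}\log(\gamma/c_0)+o(1)$.*

*Proof.* The quantity $r^{n-1}(u^\gamma)'$ has a limit at $0$, which vanishes because $u^\gamma$ is bounded. So $u=u^\gamma$ solves
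$$u(r)=\gamma-\frac1{n-2}\int_0^r\Big(1-\frac{\rho^{n-2}}{r^{n-2}}\Big)\big(\rho^{1-s}u^p-\mu\rho u^q\big)\,d\rho .$$
As $\rho^{1-s}$ is integrable, Gronwall's inequality gives continuous dependence on $(\gamma,\mu)\in[0,\infty)^2$. This proves the first claim.

Let $\tau=a^{-1}\log(\gamma/c_0)$. The function $e^{-a\tau}u^\gamma(e^{-\tau}r)$ solves the same equation with parameters $(c_0,\mu e^{-\lambda\tau})$. It therefore tends to $U_1$ locally uniformly. So $v(\tau+\cdot)\to W$ locally uniformly, which proves the second claim. ∎

## 3. Radial multi-bump solutions

In this section $0<\lambda<a$, and $\mathcal Z$ is the set of radial solutions $v$ that are regular or of type (MB). By (2.3) and (2.7), $0<E\le Ce^{-\lambda t}$ uniformly on $\mathcal Z$. This gives the following compactness property.

**(C)** *If $v_j\in\mathcal Z$, $\tau_j\to\infty$ and $\inf_j v_j(\tau_j)>0$, then a subsequence of $v_j(\tau_j+\cdot)$ converges in $C^2_{\rm loc}(\mathbb R)$ to a translate of $W$.*

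### 3.1. From one peak to the preceding one

The next lemma gives the recurrence of Theorem A uniformly on $\mathcal Z$. It also shows that each late peak forces an earlier one.

**Lemma 2.** *If $v\in\mathcal Z$ has a sufficiently large peak $\tau$, then it has a preceding peak $\tau^-$, and exactly one critical point $z\in(\tau^-,\tau)$. As $\tau\to\infty$, uniformly in $v$:*

**(a)** $\tau^--t_*=(\tau-t_*)/\theta+o(1)$ *and* $z=(\tau^-+\tau)/2+o(1)$.

**(b)** $v(t)=(1+o(1))\big(W(t-\tau^-)+W(t-\tau)\big)$ *uniformly on* $[\tau^-,\tau]$.

**(c)** *Locally uniformly in $t$,*
$$e^{\lambda\tau}E(z+t)\to c_1\mu I,\qquad w'(z+t)\to a\tanh at,\qquad N(z+t)\to a^2\operatorname{sech}^2at .$$

**(d)** $N+v^m\le C\exp\big(-c\operatorname{dist}(t,\{\tau^-,z,\tau\})\big)$ *on $[\tau^-,\tau]$, for constants $C,c>0$.*

*Proof.* We argue along an arbitrary sequence of pairs $(v,\tau)$ with $\tau\to\infty$. Fix $a'\in(\lambda,a)$. Choose $L_0>0$ so large that $\nu_0=W(L_0)$ satisfies
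$$v\le\nu_0\ \Longrightarrow\ v''=(a^2-f)v\ge a'^2v. \tag{3.1}$$
Then $v(\tau)>\nu_0$, and (C) gives $v(\tau+\cdot)\to W$. So there is $t_+=\tau-L_0+o(1)$ with $v(t_+)=\nu_0$ and $v'>0$ on $[t_+,\tau)$.

Let $[t_-,t_+]\subset[T_0,\infty)$ be the maximal interval ending at $t_+$ on which $v\le\nu_0$. By (3.1) and comparison, $v\le2\nu_0e^{-a'(t_+-t_-)/2}$ at its midpoint. On the other hand, (2.3) and (2.7) give
$$Cv(t)^2\ge E(t)\ge E(\tau)\ge ce^{-\lambda\tau}\qquad(T_0\le t\le\tau).$$
Hence $t_+-t_-\le\lambda\tau/a'+C$, and so $t_-\to\infty$. In particular $v(t_-)=\nu_0$.

By strict convexity, $v'(t_-)<0$ and $v$ has exactly one critical point $z$ in $[t_-,t_+]$. By (C), $v(t_-+\cdot)\to W(L_0+\cdot)$. This gives the preceding peak $\tau^-=t_--L_0+o(1)$, with $v'<0$ on $(\tau^-,z)$. The convergence to $W$ near both peaks also shows that $z-\tau^-\to\infty$ and $\tau-z\to\infty$.

By (3.1), $v(t)/\cosh a'(t-z)$ increases with $|t-z|$ on each side of $z$ in $[t_-,t_+]$. So the integral of $|f|$ between $z$ and $t$ is $O(v(t)^m)$. We have
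$$v(t)=v(z)\cosh a(t-z)-\frac1a\int_z^t\sinh a(t-t')\,(fv)(t')\,dt'.$$
Divide by $\cosh a(t-z)$ and use $\sinh(X-Y)\cosh Y\le\cosh X$ for $0\le Y\le X$. Gronwall's inequality yields
$$v(t)=v(z)\cosh a(t-z)\,\big(1+O(v(t)^m)\big)\quad\text{on }[t_-,t_+]. \tag{3.2}$$
Evaluate this at $\tau-L$ and at $\tau^-+L$. Letting $\tau\to\infty$ and then $L\to\infty$ gives
$$v(z)=(2c_0+o(1))e^{-a(\tau-z)}=(2c_0+o(1))e^{-a(z-\tau^-)}. \tag{3.3}$$
This proves the formula for $z$. Part (b) follows from (3.2) and (3.3) on $[\tau^-+L,\tau-L]$, and from the convergence to $W$ on the two remaining intervals.

By (b), $v(t)\le Ce^{-a(\tau-t)}$ on $[z-L,\tau]$ for fixed $L$. Also $v<\Lambda$ on $[\tau,\infty)$. Dominated convergence in (2.3) gives the first limit in (c). The other two follow from $v(z+\cdot)/v(z)\to\cosh(a\,\cdot)$ in $C^1_{\rm loc}$ and $E(z)=(a^2+o(1))v(z)^2$.

Comparing the two expressions for $E(z)$, we get
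$$4a^2c_0^2e^{-a(\tau-\tau^-)}=(1+o(1))\,c_1\mu I\,e^{-\lambda\tau}.$$
Thus $\tau=\theta\tau^--\log K+o(1)$, which completes (a).

Finally, $v$ is comparable to $v(z)e^{a|t-z|}$ on $[\tau^-,\tau]$. For $t\ge z$ we have $E(t)\le E(z)$. For $t\in[\tau^-,z]$, (2.3) gives $E(t)\le E(z)+Cv(t)^{q+1}$. Hence $N\le Ce^{-2a|t-z|}+Cv^{q-1}$, and (d) follows from (b). ∎

A radial (MB) solution has arbitrarily large peaks. By Lemma 2, its large peaks form a sequence $t_k\uparrow\infty$ with $t_{k+1}-t_k\to\infty$. We write $z_k$ for the minimum point in $(t_k,t_{k+1})$.

### 3.2. Uniqueness

**Proposition 3.** *If $v,\tilde v$ are radial (MB) solutions and $\tilde v/v\to1$, then $\tilde v=v$.*

*Proof.* Let $t_k,z_k$ be associated with $v$, and put $\xi=\tilde w-w$. Then $\xi\to0$, and $\xi'\to0$ because $\xi''$ is bounded. By (2.4),
$$|\xi''|\le C(|\xi|+|\xi'|). \tag{3.4}$$
Suppose $\xi\not\equiv0$. Let $\omega=\log W$, so that $\omega''(0)\ne0$ and $\omega'(\pm\infty)=\mp a$. Set
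$$M_k=\sup_{t\ge t_k}(|\xi|+|\xi'|)>0,\qquad d_k=\xi'(t_k)/\omega''(0).$$
We claim that
$$d_k=\theta^{-1}d_{k+1}+o(M_k),\qquad \max_{[t_k,t_{k+1}]}(|\xi|+|\xi'|)\le C|d_{k+1}|+o(M_k). \tag{3.5}$$
This suffices. Indeed, $M_k$ is nonincreasing and $\theta>1$, so the first relation gives $\sup_{j\ge k}|d_j|=o(M_k)$. The second then gives $M_k=o(M_k)$, a contradiction.

To prove (3.5), put $\zeta=\log(\tilde E/E)$. By (2.3),
$$e^{\zeta(t)}-1=\frac{c_1}{E(t)}\int_t^\infty\hat\mu v^{q+1}\big(e^{(q+1)\xi}-1\big), \tag{3.6}$$
and $|\zeta|\le(q+1)M_k$ on $[t_k,\infty)$. Subtracting the two equations (2.5) gives
$$(w'+\tilde w')\,\xi'=-N\big(e^{\zeta-2\xi}-1\big)-\big(G(t,\tilde w)-G(t,w)\big). \tag{3.7}$$
By (3.4), every subsequence of indices has a further subsequence along which
$$\frac{\xi(t_k+\cdot)}{M_k}\to\chi^-\text{ on }[0,\infty),\qquad \frac{\xi(z_k+\cdot)}{M_k}\to\chi^0\text{ on }\mathbb R,\qquad \frac{\xi(t_{k+1}+\cdot)}{M_k}\to\chi^+\text{ on }\mathbb R,$$
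all in $C^1_{\rm loc}$.

*At the peaks*, $N\to0$, so (3.7) gives $\omega'(\chi^\pm)'=\omega''\chi^\pm$. Since $\chi^\pm$ are $C^1$, it follows that
$$\chi^\pm=d^\pm\omega',\qquad d^-=\lim d_k/M_k,\qquad d^+=\lim d_{k+1}/M_k .$$

*At the minimum*, apply to (3.6) the dominated convergence argument of Lemma 2(c). For each $t$,
$$\frac{\zeta(z_k+t)}{M_k}\to\frac{q+1}I\int_{\mathbb R}e^{-\lambda t'}W^{q+1}\chi^+\,dt'=\frac{d^+}I\int_{\mathbb R}e^{-\lambda t'}(W^{q+1})'\,dt'=\lambda d^+ .$$
So (3.7) and Lemma 2(c) give
$$2a\tanh(at)\,(\chi^0)'=a^2\operatorname{sech}^2(at)\,(2\chi^0-\lambda d^+).$$
The $C^1$ solutions of this equation are $\chi^0=\frac\lambda2d^++d^0\tanh at$ with $d^0\in\mathbb R$.

*In between*, consider the intervals $[t_k+L,z_k-L]$ and $[z_k+L,t_{k+1}-L]$. For large $L$ and $k$, (2.5) and Lemma 2(d) give $|w'+\tilde w'|\ge a$ there. Then (3.7) gives $|\xi'|\le CM_k(N+v^m)$. By Lemma 2(d), both $\sup|\xi'|$ and the oscillation of $\xi$ on each interval are at most $Ce^{-cL}M_k$.

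Consequently $\chi^-(+\infty)=\chi^0(-\infty)$ and $\chi^0(+\infty)=\chi^+(-\infty)$. That is,
$$-ad^-=\tfrac\lambda2d^+-d^0,\qquad ad^+=\tfrac\lambda2d^++d^0 .$$
Hence $d^-=d^+/\theta$ and $d^0=(a-\lambda/2)d^+$. All three limits and their derivatives are therefore bounded by $C|d^+|$. Together with the bound on the intermediate intervals, this proves (3.5) along the chosen subsequence, with $C$ independent of that subsequence. So (3.5) holds. ∎

### 3.3. Existence

In cylindrical variables, $\mathcal U_A$ becomes $V_A(t)=\sum_{k\ge0}W(t-\tau_k(A))$.

**Proposition 4.** *Suppose $v_j\in\mathcal Z$ has a peak at $\tau_{k_j}(A_j)$, where $k_j\to\infty$ and $A_j\to A>0$. Then $v_j$ converges in $C^2_{\rm loc}[T_0,\infty)$ to a radial solution $v_A$ with $v_A/V_A\to1$.*

*Proof.* Label the peaks of $v_j$ backwards as $t^j_{k_j}=\tau_{k_j}(A_j)$, $t^j_{k_j-1}$, and so on. Let $0<\varepsilon<1$. By Lemma 2 there is $k(\varepsilon)$, independent of $j$, with the following property. If $k>k(\varepsilon)$ and $|t^j_k-\tau_k(A_j)|\le\varepsilon$, then $t^j_{k-1}$ exists and
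$$|t^j_{k-1}-\tau_{k-1}(A_j)|\le\theta^{-1}\varepsilon+(1-\theta^{-1})\varepsilon=\varepsilon .$$
By downward induction, $|t^j_k-\tau_k(A_j)|\le\varepsilon$ for $k(\varepsilon)\le k\le k_j$.

Now use (2.7) and $v_j(t_k^j)>\nu_0$. Every subsequence has a further subsequence along which $v_j$ converges to a positive solution $v$, and $t^j_k\to t_k$ for each large $k$. The bound above gives $t_k=\tau_k(A)+o(1)$. Lemma 2(b) is uniform on $\mathcal Z$, so it passes to the limit:
$$v(t)=(1+o(1))\big(W(t-t_k)+W(t-t_{k+1})\big)\quad\text{on }[t_k,t_{k+1}].$$
Since $|W'|\le aW$ and $t_{k+1}-t_k\to\infty$, this means $v/V_A\to1$. In particular $v$ is of type (MB). By Proposition 3, the limit does not depend on the subsequence. ∎

### 3.4. Proof of Theorem 1

**(a)** Let $u$ be any (MB) solution, and put $s_k=-\log r_k-t_*$. By Theorem A, $s_{k+1}=\theta s_k+e_k$ with $e_k\to0$. With $A=s_0+\sum_{j\ge0}\theta^{-j-1}e_j$ we get
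$$s_k-A\theta^k=-\sum_{j\ge k}\theta^{k-j-1}e_j\to0 .$$
Here $A>0$ because $s_k\to\infty$. We have $|\log(U_\rho/U_{\rho'})|\le a|\log(\rho/\rho')|$. Moreover, finitely many terms of either sum of bubbles are bounded, while the sums tend to infinity at $0$. Hence $u/\mathcal U_A\to1$.

Conversely, let $A>0$. By Lemma 1, the regular solution with $\gamma=c_0e^{a\tau_j(A)}$ has a peak at $\tau_j(A_j)$, where $A_j\to A$. Proposition 4 produces $u_A$, and Proposition 3 shows that it is unique.

Clearly $\mathcal U_{\theta A}/\mathcal U_A\to1$, so $u_{\theta A}=u_A$. If $u_A=u_{A'}$, then the points $\tau_k(A')$ stay at bounded distance from the set $\{\tau_i(A)\}_i$. Dividing by $\theta^k$ gives $A'/A\in\theta^{\mathbb Z}$.

For continuity, let $A_j\to A$. For each $j$, the solution $v_{A_j}$ has peaks at $\tau_k(A_j)+o(1)$ as $k\to\infty$. Choosing $k_j$ large and applying Proposition 4 gives $v_{A_j}\to v_A$. A continuous bijection from a circle onto a Hausdorff space is a homeomorphism.

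**(b)** Let $\gamma_j\to\infty$, and write $A(\gamma_j)=A_j\theta^{k_j}$ with $A_j\in[1,\theta)$. Pass to a subsequence with $A_j\to A$. Lemma 1 and Proposition 4 give $u^{\gamma_j}\to u_A$. By (a), also $u_{A(\gamma_j)}=u_{A_j}\to u_A$.

**(c)** We use the equivalent data $(v(T),v'(T))$, where $T=-\log R$. Let $\Gamma$ and $\mathcal O$ be the sets of data of radial (MB) and (CGS) solutions. Let $\Sigma$ be the set of data of the $u^\gamma$, $\gamma\ge0$. These three sets are disjoint, and $\Gamma$ is a Jordan curve by (a).

By Theorem B and (2.7), $\mathcal O$ is nonempty and bounded. By (2.7) again, a limit of radial (CGS) solutions is zero or tame. So $\overline{\mathcal O}\subset\mathcal O\cup\Gamma\cup\Sigma$.

The set $\mathcal O$ is open. Given a (CGS) solution with constant $\sigma>0$, choose $T'>T$ with $c_1\Lambda^{q+1}\int_{T'}^\infty\hat\mu<\sigma/4$. Solutions with nearby data satisfy $0<v<\Lambda$ on $[T,T']$ and $E(T')>\sigma/2$. Afterwards $E>\sigma/4$ as long as $0<v<\Lambda$. By (2.5), this keeps $v$ below $\Lambda$ and bounded away from $0$. So these solutions are of type (CGS).

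The simple curve $\Sigma$ starts at the origin, which is outside $\Gamma$ because $\Gamma\subset\{v>0\}$. By (b), $\Sigma$ approaches $\Gamma$ as $\gamma\to\infty$. Collapse $\Gamma$ and its inside to a point. By the Schoenflies theorem the result is a plane, in which $\Sigma$ together with that point is an arc. An arc does not separate the plane. So $\mathbb R^2\setminus(\Gamma\cup\Sigma)$ has exactly two components: the inside of $\Gamma$ and an unbounded one.

The set $\mathcal O$ is nonempty, bounded, and both open and closed in this complement. It is therefore the inside of $\Gamma$. ∎

## 4. Non-radial solutions

We return to the full range $1<q<2^\star-1$. Fix a radial solution $v_0=e^{w_0}$ of type (CGS) or (MB), with its constant $\sigma$ and its function $N$. Constants may depend on $w_0$, but not on the large number $T$. Write
$$|\xi|_{k,t}=\|\xi\|_{C^{k,\alpha}([t,\infty)\times S)},\qquad \|\xi\|_{k,\kappa}=\sup_{t\ge T}e^{\kappa(t-T)}|\xi|_{k,t}.$$

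### 4.1. A modified equation

We add to (2.1) a multiple of the Pohozaev identity (2.3). For radial functions this replaces (2.4) by (2.6), whose linearisation stays under control along the long necks of an (MB) solution. For $w=w_0+\xi$ define
$$\mathcal M(\xi)=\mathcal F[w]+e^{-2\bar w}\Big(E[w]-\sigma-c_1\int_t^\infty\hat\mu\,\overline{e^{(q+1)w}}\Big).$$

**Lemma 5.** *Suppose $|\xi|_{2,t}\to0$. If $\mathcal F[w]=0$, then $\mathcal M(\xi)=0$. The converse holds if $\int_T^\infty\max_S|\xi^\perp|\,dt<\infty$.*

*Proof.* The first claim follows from (2.3), since $E[w]-E[w_0]\to0$.

If $\mathcal M(\xi)=0$, then $D=\mathcal F[w]$ is a $C^1$ function of $t$ alone. By (2.2), $(e^{2\bar w}D)'=2D\,\overline{e^{2w}w_t}$. Hence
$$D'=2D\,\overline{(e^{2\xi^\perp}-1)\,w_t}.$$
The coefficient is integrable and $D\to0$ at infinity. So $D\equiv0$. ∎

For a bounded continuous function $h(t)$ put
$$\mathcal Jh=c_1v_0^{-2}\int_t^\infty\hat\mu v_0^{q+1}h .$$
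Then $\sigma v_0^{-2}+\mathcal J1=N\le C$ and $(\mathcal Jh)'=-2w_0'\mathcal Jh-c_1\hat\mu v_0^{q-1}h$. So $\mathcal J$ is bounded from $C^0[t,\infty)$ to $C^1[t,\infty)$, uniformly in $t$. We can write
$$\mathcal M(\xi)=\mathcal F[w]+\overline{e^{2\xi^\perp}\big(a^2-w_t^2+|\nabla_S\xi|^2-G(t,w)\big)}-e^{-2\bar\xi}\Big(\sigma v_0^{-2}+\mathcal J\overline{e^{(q+1)\xi}}\Big).$$
Apart from the linear term $\xi_{tt}+\Delta_S\xi$, this expression is built from $\xi$ and $\nabla\xi$ by sums, products, exponentials, means and $\mathcal J$. Its coefficients are bounded in $C^1$, and $\mathcal M(0)=0$. Taylor's formula in the Banach algebra $C^{0,\alpha}([t,\infty)\times S)$ therefore gives $\mathcal M(\xi)=\mathcal L\xi+\mathcal R(\xi)$, where $\mathcal L$ is linear, $\mathcal R(0)=0$, and
$$|\mathcal R(\xi_1)-\mathcal R(\xi_2)|_{0,t}\le C\big(|\xi_1|_{2,t}+|\xi_2|_{2,t}\big)|\xi_1-\xi_2|_{2,t}\quad\text{if }|\xi_i|_{2,t}\le1. \tag{4.1}$$
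The map $\mathcal R$ sends radial functions to radial functions. For radial $\eta$ and mean-zero $\phi$,
$$\mathcal L\eta=\eta''+Q\eta-(q+1)\mathcal J\eta,\qquad Q=2N+g_w(t,w_0),$$
$$\mathcal L\phi=\phi_{tt}+\Delta_S\phi+2w_0'\phi_t+f_w(t,w_0)\phi .$$

### 4.2. The radial part of $\mathcal L$

**Lemma 6.** *Let $\kappa>0$, and let $h$ be radial with $\|h\|_{0,\kappa}<\infty$. Then $\mathcal L\eta=h$ has exactly one radial solution for which $|\eta|_{2,t}$ decays exponentially. It satisfies $\|\eta\|_{2,\kappa}\le C_\kappa\|h\|_{0,\kappa}$.*

*Proof.* We first find a function $Q_\infty$ with two properties.

1. The propagator of $\eta''+Q_\infty\eta=0$ from $t'$ to $t$ has norm at most $C(1+|t-t'|)$.
2. The bounded function $\Theta=|Q-Q_\infty|+(q+1)\mathcal J1$ satisfies $\int_t^{t'}\Theta\le C_\varepsilon+\varepsilon(t'-t)$ for every $\varepsilon>0$ and all $t'\ge t\ge T_0$.

In the (MB) case take $Q_\infty=0$. Then $\Theta\le C(N+v_0^m)$, so $\int_{t_k}^{t_{k+1}}\Theta\le C$ by Lemma 2(d). Since $t_{k+1}-t_k\to\infty$, property 2 holds.

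In the (CGS) case, $w_\infty=\log\varphi$ solves $w_\infty''=\sigma e^{-2w_\infty}-\frac{p-1}{p+1}e^{(p-1)w_\infty}$. Take
$$Q_\infty=2\sigma\varphi^{-2}+\tfrac{(p-1)^2}{p+1}\varphi^{p-1}.$$
Then $\Theta\to0$, which gives property 2. If $\varphi$ is constant, $Q_\infty$ is a positive constant. Otherwise $w_\infty'$ is a nontrivial periodic solution of $\eta''+Q_\infty\eta=0$, so both Floquet multipliers equal $1$. Property 1 holds in either case.

Write $\mathcal L\eta=\eta''+Q_\infty\eta-\mathcal B\eta$, so that $|\mathcal B\eta(t)|\le\Theta(t)\sup_{[t,\infty)}|\eta|$. By property 1 and variation of constants from $+\infty$, the equation $\eta''+Q_\infty\eta=h$ has a unique exponentially decaying solution $\mathcal Gh$, and
$$|\mathcal Gh(t)|+|(\mathcal Gh)'(t)|\le C_1\int_t^\infty e^{\kappa(t'-t)/2}|h(t')|\,dt' .$$
Put $\eta^*(t)=\sup_{t'\ge t}e^{\kappa t'/2}|\eta(t')|$. Then $(\mathcal{GB}\eta)^*(t)\le C_1\int_t^\infty\Theta\eta^*$. By induction,
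$$\big((\mathcal{GB})^j\mathcal Gh\big)^*(t)\le C_1\int_t^\infty\frac1{j!}\Big(C_1\int_t^{t'}\Theta\Big)^je^{\kappa t'/2}|h(t')|\,dt' .$$
Use property 2 with $\varepsilon=\kappa/(4C_1)$. The series $\eta=\sum_{j\ge0}(\mathcal{GB})^j\mathcal Gh$ then converges, and $|\eta(t)|\le C\|h\|_{0,\kappa}e^{-\kappa(t-T)}$. It solves $\eta=\mathcal G(h+\mathcal B\eta)$. This identity and the differential equation give the bounds on the derivatives.

Finally, suppose $\eta$ decays exponentially, at any rate, and $\mathcal L\eta=0$. Then $\eta=(\mathcal{GB})^j\mathcal G(\mathcal B\eta)$ for all $j$. The same estimate, with a smaller $\kappa$ if necessary, gives $\eta=0$ as $j\to\infty$. ∎

### 4.3. The mean-zero part of $\mathcal L$

Fix $\delta$ with $\max\{\frac34,1-\frac s2\}<\delta<1$. Write $\|\psi\|=\|\psi\|_{C^{2,\alpha}(S)}$.

**Lemma 7.** *Let $T$ be large, and let $h$ and $\psi$ have mean zero. Consider mean-zero solutions of*
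$$\mathcal L\phi=h\ \text{ on }[T,\infty)\times S,\qquad \phi(T,\cdot)=\psi,\qquad |\phi|_{2,T}<\infty .$$

**(i)** *If $M,M'\ge0$ and $|h|_{0,t}\le Me^{-\delta(t-T)}+M'$ for all $t\ge T$, then every such solution satisfies*
$$|\phi|_{2,t}\le C(M+\|\psi\|)e^{-\delta(t-T)}+CM'.$$

**(ii)** *If $\|h\|_{0,3/2}<\infty$, there is exactly one such solution, and $\|\phi\|_{2,1}\le C(\|\psi\|+\|h\|_{0,3/2})$.*

*Proof.* Put $P=w_0'$ and
$$\ell H=H''+2PH'+\big(f_w(t,w_0)-(n-1)\big)H .$$

*Barriers.* Let $b=2\delta/(p-1)$. Then $b>a$, because $\delta>1-s/2$. By (2.7), for large $T$ both $b-P$ and $b+P$ lie between positive constants. From (2.4),
$$P'=a^2-P^2-v_0^{p-1}+O(\hat\mu),\qquad P''+2PP'=-(p-1)v_0^{p-1}P+O(\hat\mu).$$
Let $H_\kappa=e^{-\kappa(t-T)}(b-P)$. Using $n-1=2a+1$, we compute
$$e^{\kappa(t-T)}\ell H_\kappa=2(\delta-\kappa)v_0^{p-1}+B_\kappa(P)+O(\hat\mu), \tag{4.2}$$
where $B_\kappa(P)=2\kappa(a^2-bP)-(2a+1-\kappa^2)(b-P)$. This function is affine in $P$, with
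$$B_\kappa(-a)=(a+b)(\kappa-1)(2a+1+\kappa),\qquad B_\kappa(a)=-(b-a)(1+\kappa)(2a+1-\kappa).$$
Thus $B_\delta<0$ on $[-a,a]$. So $H^-=H_\delta$ satisfies $\ell H^-\le-cH^-$ for large $T$. The same computation with $(t,P)$ replaced by $(-t,-P)$ shows that $H^+=e^{\delta(t-T)}(b+P)$ satisfies $\ell H^+\le-cH^+$.

Next let $\nu=\min\{\lambda,1/2\}$ and $H^*=H_1-\varepsilon H_{1+\nu}$. Since $B_1(P)=-2(b-a)(P+a)$ and $P+a\ge-C\hat\mu$, (4.2) gives
$$e^{t-T}\ell H^*\le-c\big(v_0^{p-1}+|P+a|\big)-\varepsilon e^{-\nu(t-T)}\Big(B_{1+\nu}(-a)-C\big(v_0^{p-1}+|P+a|\big)\Big)+C\hat\mu .$$
Here $B_{1+\nu}(-a)>0$ and $\hat\mu\le\mu e^{-\lambda T}e^{-\nu(t-T)}$. Fix $\varepsilon$ small, and then take $T$ large. Then $H^*$ is comparable to $e^{-(t-T)}$, and $\ell H^*\le-ce^{-\frac32(t-T)}$.

*Comparison.* Let $\Phi(t)=\|\phi(t,\cdot)\|_{L^2(S)}$. Where $\Phi>0$, the Cauchy–Schwarz inequality gives $\Phi\Phi''\ge\int_S\phi\phi_{tt}$. The Poincaré inequality on $S$ then gives $\ell\Phi\ge-\|h\|_{L^2(S)}$.

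Suppose that $H\ge0$, $\ell H\le-\|h\|_{L^2(S)}$ and $H(T)\ge\Phi(T)$. We claim that $\Phi\le H$. Otherwise, for small $\varepsilon'>0$ and $\tilde H=H+\varepsilon'H^+$, the ratio $\Phi/\tilde H$ has an interior maximum $k>1$. At that point
$$\ell\Phi\le k\,\ell\tilde H<-\|h\|_{L^2(S)},$$
a contradiction.

For (i), fix $t_0\ge T$, take
$$H=C(M+\|\psi\|)H^-+CM'\big(e^{\delta(t_0-T)}H^-+e^{-\delta(t_0-T)}H^+\big),$$
and evaluate at $t_0$. For the estimate and uniqueness in (ii), take $H=C(\|\psi\|+\|h\|_{0,3/2})H^*$. Interior and boundary elliptic estimates turn these $L^2$ bounds into the stated $C^{2,\alpha}$ bounds.

*Existence.* Consider the problem on $[T,T']\times S$ with zero data at $T'$. On mean-zero functions it is a compact perturbation of the Dirichlet problem for the Laplacian, so it is Fredholm of index zero. The comparison argument applies to it and gives injectivity, together with bounds independent of $T'$. Let $T'\to\infty$. ∎

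### 4.4. Proof of Theorem 2

**(a)** The existence and uniqueness of $u_0$ follow from Theorem 1(a) in the (MB) case, and from Theorem B(3) in the (CGS) case.

Put $\xi=w-w_0$, $\eta=\bar\xi$ and $\phi=\xi^\perp$. Since $\xi\to0$ and its derivatives are bounded, interpolation gives $|\xi|_{2,t}\to0$. By Lemma 5, $\mathcal M(\xi)=0$. As $\mathcal R(\eta)$ is radial,
$$\mathcal L\phi=\big(\mathcal R(\eta)-\mathcal R(\xi)\big)^\perp,\qquad \mathcal M(\eta)=\overline{\mathcal R(\eta)-\mathcal R(\xi)} .$$
By (4.1), for large $t$,
$$|\mathcal L\phi|_{0,t}+|\mathcal M(\eta)|_{0,t}\le C|\xi|_{2,t}|\phi|_{2,t}. \tag{4.3}$$

*Step 1: $\phi$ decays exponentially.* For $\varepsilon>0$ let
$$X_\varepsilon=\sup_{t\ge T}\frac{|\phi|_{2,t}}{e^{-\delta(t-T)}+\varepsilon}<\infty .$$
Lemma 7(i) and (4.3) give $X_\varepsilon\le C\|\phi(T,\cdot)\|+C|\xi|_{2,T}X_\varepsilon$. For large $T$ the last term can be absorbed. Letting $\varepsilon\to0$ gives $|\phi|_{2,t}=O(e^{-\delta t})$.

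*Step 2: $\eta$ decays exponentially.* By Step 1 and (4.3), $\|\mathcal M(\eta)\|_{0,\delta}\to0$ as $T\to\infty$. By Lemma 6 and (4.1), for large $T$ the map
$$\zeta\mapsto-\mathcal L^{-1}\big(\mathcal M(\eta)+\mathcal R(\eta+\zeta)-\mathcal R(\eta)\big)$$
is a contraction on a small ball of radial functions in the norm $\|\cdot\|_{2,\delta}$. Its fixed point satisfies $\mathcal M(\eta+\zeta)=0$.

By Lemma 5, $w_0+\eta+\zeta$ is a radial solution of (2.1). Since $\eta+\zeta\to0$, the uniqueness of $u_0$ forces $\eta=-\zeta$. Hence $|\xi|_{2,t}=O(e^{-\delta t})$.

*Step 3: the rates.* Now $|\mathcal L\xi|_{0,t}=|\mathcal R(\xi)|_{0,t}=O(e^{-2\delta t})$, and $2\delta>3/2$. Lemmas 6 and 7(ii) give
$$|\xi|_{2,t}=O(e^{-t}). \tag{4.4}$$
Then $|\mathcal R(\xi)|_{0,t}=O(e^{-2t})$, and Lemma 6 gives $\eta=O(e^{-2t})$. Therefore $u/u_0=e^\xi=1+O(|x|)$ and $\bar u/u_0=\overline{e^\xi}=1+O(r^2)$.

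**(b)** Let $T=-\log R$ be large. By Lemmas 6 and 7(ii), for $\|h\|_{0,2}<\infty$ the problem $\mathcal L\xi=h$, $\xi^\perp(T,\cdot)=\psi$ has a unique solution $\mathcal S(\psi,h)$ of finite norm $\|\cdot\|_{2,1}$. It satisfies
$$\|\mathcal S(\psi,h)\|_{2,1}\le C(\|\psi\|+\|h\|_{0,2}).$$
By (4.1), on the unit ball,
$$\|\mathcal R(\xi_1)-\mathcal R(\xi_2)\|_{0,2}\le C\big(\|\xi_1\|_{2,1}+\|\xi_2\|_{2,1}\big)\|\xi_1-\xi_2\|_{2,1}.$$
So there are $\varepsilon_0,\varepsilon_1>0$, independent of $T$, such that for $\|\psi\|\le\varepsilon_1$ the map $\xi\mapsto\mathcal S(\psi,-\mathcal R(\xi))$ is a contraction of the ball $\{\|\xi\|_{2,1}\le\varepsilon_0\}$. Its fixed point satisfies $\|\xi\|_{2,1}\le C\|\psi\|$. By Lemma 5, $u_{R,\psi}=u_0e^\xi$ solves (1.1).

**(c)** If $u/u_0\to1$, then (4.4) gives $\|\xi\|_{2,1}=O(e^{-T})$ and $\|\xi^\perp(T,\cdot)\|=O(e^{-T})$. So for large $T$, the function $\xi$ lies in the ball used in (b) and is a fixed point of the same contraction. ∎

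## 5. Proof of Theorem 3

From $a(q-p)=s-\lambda$ and $a(q-1)=2-\lambda$ we get $\beta=\frac{\lambda(2-s)}{2(s-\lambda)}>0$. Write $u=u_*Z(t,y)$. Equation (1.1) becomes
$$\mathcal DZ+\kappa_0e^{2\beta t}(Z^p-Z^q)=0,$$
where
$$\mathcal DZ=Z_{tt}+\Delta_SZ+(2\vartheta-n+2)Z_t+\vartheta(\vartheta-n+2)Z .$$

**(a)** Choose a nondecreasing $\chi\in C^2(\mathbb R)$ with $\chi=0$ on $(-\infty,0]$, $\chi(t)=t^3$ on $[0,\frac12]$, and $\chi=\frac12$ on $[1,\infty)$.

For small $t>0$ we have $\mathcal D\chi=6t+O(t^2)$. So $\mathcal D\chi\ge0$ on $(-\infty,t_0]$ for some $t_0>0$. Everywhere $\chi^p-\chi^q\ge0$. On $[t_0,\infty)$, the function $\mathcal D\chi$ is bounded and $\chi^p-\chi^q\ge c>0$. Since $\beta>0$, for large $T$ the function
$$u_-=u_*\,\chi(t-T)$$
is a subsolution of (1.1). It vanishes outside a small ball compactly contained in $\Omega$.

On $\Omega$, the factor $e^{2\beta t}$ is bounded below by a positive constant. Since $q>p>1$, the function $u_+=Mu_*$ is a supersolution for large $M$. We may also assume $M\ge1$ and $u_+\ge\psi$ on $\partial\Omega$.

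For small $\rho$, the method of sub- and supersolutions gives a solution between $u_-$ and $u_+$ in $\Omega\setminus\overline{B_\rho}$, equal to $\psi$ on $\partial\Omega$ and to $u_+$ on $\partial B_\rho$. By elliptic estimates, along a sequence $\rho\to0$ these solutions converge in $C^2_{\rm loc}(\overline\Omega\setminus\{0\})$. The limit $u$ solves (1.1), satisfies $u\ge u_-$, and equals $\psi$ on $\partial\Omega$.

By the strong maximum principle, $u>0$ in $\Omega\setminus\{0\}$. Near $0$ we have $u\ge u_*/2$, so $u$ is not tame. By Theorem A it is of type (ND).

**(b)** We have $Z_1,Z_2\to1$. Their difference $Y=Z_1-Z_2$ tends to $0$ and solves
$$Y_{tt}+\Delta_SY+(2\vartheta-n+2)Y_t-\big(\kappa_0(q-p)+o(1)\big)e^{2\beta t}\,Y=0 .$$
If $c^2\beta^2<\kappa_0(q-p)$, then for large $t$ the zero-order coefficient is negative and $\exp(-ce^{\beta t})$ is a supersolution. The maximum principle gives $|Y|\le C\exp(-ce^{\beta t})$, which is the claim. ∎
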